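\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\EXT}{\textsc{1-Planar Drawing Extension}}
\newcommand{\RA}{\textsc{Row Arrangement}}

\title{Tight Bounds for Extending Partial 1-Planar Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing extension problem asks whether a given drawing of a subgraph can be
completed to a drawing of the whole graph without losing some property. For
1-planarity, Eiben, Ganian, Hamm, Klute and N\"ollenburg showed with Courcelle's
theorem that the problem is fixed-parameter tractable in the number $k$ of missing
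edges. They asked for faster algorithms and for tight lower bounds under the
Exponential Time Hypothesis (ETH).

We answer this question for the whole range of $k$ and of the number $n$ of vertices.
Under ETH and up to polynomial factors, the optimal running time is
\[
2^{\Theta\left(\min\left\{k,\ k/\log k+\sqrt{k\log k\log n}\right\}\right)}.
\]
In particular, the problem can be solved in time $2^{O(k)}\cdot n$, and this remains
true for disconnected partial drawings. It can be solved in time $2^{o(k)}$ when
$\log n=o(k/\log k)$, whereas in general ETH excludes even time
$2^{o(k)}\cdot n^{O(\log k)}$.
\end{abstract}

\section{Introduction}

When a few vertices and edges are added to a network that has already been drawn, one
would like to insert them and leave the old picture alone. In the resulting extension
problem we are given a graph $G$, a connected subgraph $H$ and a drawing $\cH$ of $H$,
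and we look for a drawing of $G$ of a prescribed kind that contains $\cH$. For planar
drawings this takes linear time~\cite{Angelini}. For \emph{1-planar} drawings, in
which no edge is crossed twice, it is NP-hard, because already recognizing 1-planar
graphs is~\cite{GB}.

Eiben, Ganian, Hamm, Klute and N\"ollenburg~\cite{Eiben} began the parameterized study
of this problem, \EXT. Their main theorem says that it is fixed-parameter tractable in
$k=|E(G)\setminus E(H)|$. The proof applies Courcelle's theorem and gives no explicit
dependence on $k$. For the special case $V(G)=V(H)$ they obtain time
$k^{2k}n^{O(1)}$, where $n=|V(G)|$. They conclude by asking for better running times
and for matching lower bounds under ETH.

\subsection*{Contributions}

Our first result, proved in \textbf{Section~\ref{sec:single}}, improves both of these
algorithms and needs no connectivity assumption. All our algorithms are deterministic
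and construct an extension if there is one.

\begin{theorem}\label{thm:single}
\EXT\ can be solved in time $2^{O(k)}\cdot n$, even if $H$ is disconnected.
\end{theorem}

The proof writes the dual of $\cH$ as a sequence by walking around a breadth-first
search tree. Once we have guessed the depths of the faces that a solution visits,
locating the solution in $\cH$ becomes a matching problem on a string of parentheses.

For problems of a planar nature one expects a subexponential dependence on the
parameter. Here this depends on the size of the drawing. For $k\ge2$ let
\[
\Phi(k,\lambda)=\min\Bigl\{k,\ \frac{k}{\log k}+\sqrt{k\lambda\log k}\Bigr\}.
\]

\begin{theorem}\label{thm:sub}
\EXT\ can be solved in time $2^{O(\Phi(k,\log n))}\cdot n$.
\end{theorem}

The algorithm, given in \textbf{Section~\ref{sec:sub}}, builds a solution along a
sequence of small cuts. Recording a position in $\cH$ for every cut edge would be too
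expensive. We show that positions are needed for only a few of these edges, and that
$O(\log k)$ bits suffice for each of the others.

In \textbf{Section~\ref{sec:lower}} we show that the exponent $\Phi$ is optimal,
however fast $n$ grows with $k$. Call a function $\lambda\colon\mathbb N\to\mathbb N$
\emph{regular} if $\lambda(k)$ is computable in time polynomial in $k$ and, for all
large $k$, we have $\lambda(k)\ge\log k$ and $\lambda(k+1)\le2\lambda(k)$.

\begin{theorem}\label{thm:lower}
Assume ETH. There is a constant $\delta>0$ such that the following holds for every
regular $\lambda$. No algorithm decides, for every $k$, all instances of \EXT\ with at
most $k$ missing edges and $n\le2^{\lambda(k)}$ vertices in time
$2^{\delta\Phi(k,\lambda(k))}\cdot n^{O(1)}$. This holds even if $\cH$ has no
crossings and only two vertices of $H$ are incident to missing edges.
\end{theorem}

Thus the optimal exponent is $\Theta(k/\log k)$ for $\log n\le k/\log^3k$, it is
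$\Theta(k)$ for $\log n\ge k/\log k$, and it is $\Theta(\sqrt{k\log k\log n})$ in
between. The two theorems also show how large the degree of the polynomial must be if
the base of the exponential is to be small.

\begin{corollary}\label{cor:tradeoff}
For every $\varepsilon\in(0,1]$, \EXT\ can be solved in time
$O(2^{\varepsilon k}n^{O(\varepsilon^{-1}\log k)})$. Under ETH, it cannot be solved in
time $2^{o(k)}n^{O(\log k)}$.
\end{corollary}

\paragraph{Further Related Work.}
Ganian et al.~\cite{Ganian} carried the approach of~\cite{Eiben} over to the insertion
of edges with several crossings each. Hamm and Hlin\v en\'y~\cite{HH} proved
fixed-parameter tractability for disconnected $H$, and for the number of new crossings
as the parameter. Hamm, Klute and Parada~\cite{HKP} generalized this to other drawing
styles. These results cover settings that ours do not, but they also rest on
Courcelle's theorem. The framework of Colin de Verdi\`ere and Hlin\v en\'y~\cite{CH}
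avoids that theorem, and is formulated for graphs without a predrawn part. For bounded
vertex+edge deletion distance, \EXT\ is solvable in polynomial time~\cite{EibenXP}.

Several of our ideas come from work on other planar problems. Dorn's $2^{O(k)}n$
algorithm for planar subgraph isomorphism~\cite{Dorn} enumerates the embeddings of the
pattern and searches for each one, and Theorem~\ref{thm:single} follows this plan with
a different search procedure. Encoding a plane graph by a walk around a spanning tree
is classical~\cite{Turan}. Bodlaender, Nederlof and van der Zanden~\cite{BNZ}
introduced the two devices behind the term $k/\log k$: counting small components by
isomorphism type, and using identifiers of logarithmic length in the lower bound.
Planar subgraph isomorphism can even be solved in time
$2^{O(k/\log k)}n^{O(1)}$~\cite{Nederlof}, so Theorem~\ref{thm:lower} separates the
two problems. Reductions of superpolynomial size were used by Marx, Pilipczuk and
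Pilipczuk~\cite{MPP} to exclude subexponential parameterized algorithms for planar
Steiner tree.

\section{Preliminaries}

We write $[r]=\{1,\dots,r\}$, and logarithms are binary. Input graphs are simple, but
auxiliary graphs may have loops and parallel edges. We regard the plane as part of an
oriented sphere. The \emph{planarization} $\cH^\times$ of a drawing $\cH$ has a new
vertex at each crossing. A drawing is given by the rotations of its planarization and,
if this is disconnected, by the boundary walks that belong to each face.

A partition of a linearly ordered set is \emph{noncrossing} if there are no
$a<b<c<d$ with $a,c$ in one part and $b,d$ in another. It is determined by marking the
first and the last element of each part, so $[m]$ has at most $4^m$ noncrossing
partitions. We use three known results.

\begin{fact}[Babai~\cite{Babai}]\label{fact:gi}
In quasipolynomial time one can find an isomorphism between two graphs or decide that
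there is none. The same therefore holds for finite structures with unary and binary
relations.
\end{fact}

\begin{fact}[Djidjev and Vr\v to~\cite{DV}]\label{fact:cw}
The vertices of a planar graph can be ordered so that
$O\bigl((\sum_v\deg(v)^2)^{1/2}\bigr)$ edges leave each prefix.
\end{fact}

Fact~\ref{fact:cw} extends to parallel edges: subdivide every edge and restrict the
resulting order. The next fact follows from the sparsification lemma and the usual
splitting of variables. By a \emph{formula of size $\nu$} we mean a CNF formula with
$\nu$ literal occurrences, at most three in each clause and at most three for each
variable.

\begin{fact}[Impagliazzo, Paturi and Zane~\cite{IPZ}]\label{fact:eth}
Under ETH, there is $\eta>0$ such that satisfiability of formulas of size $\nu$ cannot
be decided in time $O(2^{\eta\nu})$.
\end{fact}

\section{The Extension Problem}

\begin{center}
\fbox{\parbox{0.93\linewidth}{\EXT\\
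\emph{Instance:} A graph $G$ and a 1-planar drawing $\cH$ of a connected subgraph $H$.\\
\emph{Task:} Compute a 1-planar drawing of $G$ whose restriction to $H$ is $\cH$, if
one exists.}}
\end{center}

Such a drawing is a \emph{solution}. The edges of $H$ are \emph{old}, and the other
$k$ edges are \emph{added}. Let $A$ be the graph formed by the added edges and their
endpoints. Its vertices that lie in $H$ are the \emph{terminals}. We ignore isolated
vertices outside $H$ and assume that $H$ is not empty. We make two further
simplifications.

First, we allow adjacent edges to cross, although~\cite{Eiben} does not. Suppose that
an added edge $uv$ crosses an edge $uw$. Redraw $uv$ so that it follows $uw$ from $u$
to the crossing, on the side from which it continues to $v$. Since $uw$ has no other
crossing, $uv$ is now uncrossed. So the two versions of the problem are equivalent.

Second, we assume that \emph{every component of $A$ contains a terminal}. If a
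component $K$ does not, identify one of its vertices with a vertex of $H$. Both before
and after this change, there is a solution exactly if $K$ is 1-planar and the instance
without $K$ has a solution. Indeed, $K$ can be drawn in a small disc with any chosen
vertex on the outer face.

\section{A Single-Exponential Algorithm for \EXT}\label{sec:single}

In this section $H$ may be disconnected. We first find all the ways in which $O(k)$
curves can pass through $\cH$. We then decide which of them can be completed to a
drawing of $A$.

\subsection{Placing Outlines}

We define a plane graph $D$, whose vertices are \emph{rooms} and whose edges are
\emph{doors}.
\begin{enumerate}
\item For each component of $\cH^\times$, considered alone, take its plane dual. The
vertices correspond to the boundary walks of the component and are called \emph{walk
rooms}. The doors dual to uncrossed old edges are \emph{open}. The others will never
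be used.
\item Add each terminal as a \emph{terminal room}. Through each corner at the
terminal, join it by $k$ parallel \emph{corner doors} to the walk room of that corner.
An isolated vertex has one corner.
\item For each face of $\cH^\times$, add a \emph{hub}. Join it by a \emph{hub door} to
the room of each boundary walk of the face.
\end{enumerate}
The components and faces of $\cH^\times$ form a tree under incidence. Hence $D$ is
connected, and it is plane however the hub doors are inserted in the rotations. The
two ends of a door are \emph{ports} of the respective rooms. Each terminal room gets
one more port, its \emph{mark}, which belongs to no door and is put anywhere in the
rotation. There are $N=O(kn)$ ports.

Let $U$ be a thin closed neighborhood of $\cH^\times$. For a face $f$, the set
$\bar f=f\setminus\operatorname{int}U$ is a sphere with one hole for each boundary
walk of $f$. We view the ports of a walk room, except for its hub port, as points on
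the boundary of this hole. They appear there in the order of the rotation. From such a
point an open door runs through $U$ across its old edge, and a corner door runs
through $U$ to its terminal. After a small deformation, the added edges of a solution
meet $U$ only along open and corner doors, and use each door at most once.

\begin{lemma}\label{lem:order}
In time $O(N)$ we can order the ports linearly and give each room, and hence each port
$x$, a depth $d(x)\ge0$ such that the following hold.
\begin{enumerate}
\item[(a)] The rooms form a noncrossing partition, and the order within each room
agrees with its counterclockwise rotation.
\item[(b)] The doors form a noncrossing matching, and the depths of the ends of a door
differ by at most one.
\item[(c)] Two ports belong to the same room if and only if they have the same depth
and no port between them has smaller depth.
\end{enumerate}
\end{lemma}

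\begin{proof}
Take a breadth-first search tree $T$ of $D$ and its depths. Define the list of a room
recursively. Write down its ports in counterclockwise order, starting with the port
that leads to its parent (or anywhere, for the root). Immediately after a port that
leads to a child in $T$, insert the list of that child. Our order is the list of the
root.

Between two consecutive ports of a room there is either nothing or the list of a
child, and this list contains all ports of every room that it meets. This proves~(a)
and the forward direction of~(c). If $x<y$ lie in different rooms of equal depth, the
lists of these rooms are disjoint. The port just before the list of the room of $y$
then lies between $x$ and $y$ and has smaller depth. This completes~(c).

The ends of a door of $T$ are consecutive. The ends of the other doors appear in the
order in which they leave a thin disc around $T$. These doors are disjoint curves in
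the complementary disc, so no two of them interleave. The claim on depths holds for
every breadth-first search tree.
\end{proof}

The same construction, applied to each component, describes the rotation system of any
plane graph with $e$ edges and no isolated vertices by two noncrossing partitions of
$[2e]$. Hence all these rotation systems can be listed in time $2^{O(e)}$.

\begin{definition}
An \emph{outline} is a set $[m]$ of \emph{contacts} with a noncrossing partition into
\emph{blocks}. Each terminal has its own contact, and these contacts appear in the
order of the marks. The other contacts are perfectly matched by noncrossing
\emph{arcs}, each of kind open, corner or hub. We require that every block can be
reached from the block of a terminal by following arcs from block to block.

A \emph{placement} of the outline is an increasing map $\varphi$ from $[m]$ to the
ports that sends
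\begin{enumerate}
\item[(P1)] the contact of each terminal to its mark,
\item[(P2)] the ends of each arc to the ends of a door of the same kind, and
\item[(P3)] the contacts of each block into a common room.
\end{enumerate}
\end{definition}

Outlines play a role similar to that of the patterns in~\cite{Eiben}. As the order of
the terminals is fixed, there are only $2^{O(m)}$ outlines with $m$ contacts.

\begin{lemma}\label{lem:place}
In time $2^{O(m)}N$ we can find a placement of an outline with $m$ contacts or decide
that there is none.
\end{lemma}

\begin{proof}
Guess the depth of the room of every block. It is known for the blocks of terminals
and changes by at most one along an arc, so there are at most $3^m$ guesses. Let $d_i$
be the depth of the block of contact $i$. For $0\le i\le m$ put
\begin{equation}\label{eq:g}
g_i=\max\bigl(\{0\}\cup\{d_a : a\le i<b \text{ for two contacts $a,b$ of one block}\}\bigr).
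\end{equation}
By Lemma~\ref{lem:order}(c), we may discard the guess if $d_i<g_i$ for some $i$.
Otherwise the same lemma shows that, for an increasing map with $d(\varphi(i))=d_i$
for all $i$, condition (P3) is equivalent to the following: every unused port that
comes after exactly $i$ used ports has depth at least $g_i$.

Call an interval of ports \emph{balanced} if no door has exactly one end in it. A
nonempty balanced interval is a single mark, a door around a balanced interval, or a
concatenation of two shorter balanced intervals. This decomposes the whole sequence
recursively into $O(N)$ intervals. For each such interval $J$ and $0\le a\le b\le m$,
let $F(J,a,b)$ say that no arc leaves $\{a+1,\dots,b\}$ and that these contacts can be
mapped increasingly into $J$ so that
\begin{itemize}
\item (P1), (P2) and the depths $d_i$ are respected, and
\item every unused port of $J$ that comes after exactly $i-a$ images has depth at
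least $g_i$.
\end{itemize}
The values for an empty interval or a mark are immediate. For a concatenation,
$F(J_1J_2,a,b)$ holds if and only if $F(J_1,a,c)$ and $F(J_2,c,b)$ hold for some $c$.
For a door $xy$ around $J$, either both ends are used or neither is. So $F(xJy,a,b)$
holds if and only if
\begin{itemize}
\item $d(x)\ge g_a$, $d(y)\ge g_b$ and $F(J,a,b)$ holds, or
\item $a+1<b$ are joined by an arc of the kind of $xy$, $d(x)=d_{a+1}$, $d(y)=d_b$ and
$F(J,a+1,b-1)$ holds.
\end{itemize}
The table is filled in time $O(m^3N)$ for each guess.
\end{proof}

\subsection{Drawing Inside the Faces}

The holes of a face can be arranged in $k^{\Theta(k)}$ ways. To avoid trying them all,
we enumerate unlabeled drawings and then test isomorphism.

\begin{definition}
A \emph{trace} consists of a graph $A'$ with a set of terminals, a set of \emph{pins},
a permutation of the pins, and a partition of the cycles of this permutation into
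\emph{classes}. Some disjoint pairs of pins are \emph{linked}, and every other pin is
linked to a terminal.

A \emph{realization} of the trace provides for each class a drawing on an oriented
sphere with holes. There is one hole for each cycle of the class, and its boundary
carries the pins of that cycle in order. The drawing meets the boundary only at the
pins, and exactly one curve ends at each pin. Joining the curves along the links must
yield $A'$. On each edge of $A'$, crossings and links between two pins must number at
most one in total.
\end{definition}

The \emph{pins} of an outline are those ends of open and corner arcs that are not in
the block of a terminal. The outline is \emph{proper} if no block contains two
terminals, each corner arc has exactly one pin, each open arc has two pins, and each
block with a pin contains exactly one end of a hub arc. A proper outline defines a
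trace with graph $A$. The pins of each block form a cycle, in increasing order. Two
cycles are in the same class if their hub arcs lead to the same block. The links are
given by the open and corner arcs.

\begin{lemma}\label{lem:sound}
If a proper outline has a placement and its trace has a realization, then the instance
has a solution.
\end{lemma}

\begin{proof}
The placement sends each cycle into a walk room and preserves its cyclic order.
Different cycles go to different rooms, since a walk room has only one hub door. The
cycles of one class go to boundary walks of one face. For each face $f$, take the
connected sum of the surfaces of all classes sent to $f$, and cut an extra hole for
each unused boundary walk. Do both away from the drawings. There is an
orientation-preserving homeomorphism from the result to $\bar f$ that takes every pin
to its port. Transfer the drawings to $\bar f$ and continue the curves along the
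doors. This draws $A$ with at most one crossing on each edge. The old edges that it
crosses were uncrossed, and each is crossed only once because the placement is
injective.
\end{proof}

\begin{lemma}\label{lem:list}
In time $2^{O(k)}$ we can compute a list of traces of size $O(k)$, each with a
realization, with the following property. If the instance has a solution, then some
proper outline with at most $16k$ contacts has a placement and has a trace isomorphic
to a member of the list.
\end{lemma}

\begin{proof}
Consider a solution. It uses at most $2k$ corner doors and $k$ open doors, and these
meet at most $4k$ walk rooms. Select the ends of these doors, the ends of the hub
doors of these walk rooms, and all marks. Grouped by rooms, the at most $16k$ selected
ports form a proper outline with an obvious placement. Here we use
Lemma~\ref{lem:order} and the assumption that each component of $A$ has a terminal.

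We now encode the trace of this outline by a small plane graph. Keep the drawing of
$A$ and the boundary circles of $U$ that it meets, and erase everything else. In each
$\bar f$, add crossing-free auxiliary curves, each joining two components, until all
that was kept in $\bar f$ is connected. Turn crossings, pins and the ends of the
auxiliary curves into vertices. The result is a plane graph with $O(k)$ edges. Label
its vertices and edge ends by their roles, including the directions of the circles.
This takes a constant number of different labels.

The labeled rotation system determines the trace and a realization. The links are the
edges inside $U$, and the cycles are read off the circles. The classes are the
components that remain when the links and terminals are deleted. Each such component
is drawn on a sphere on which each of its circles bounds a face, and removing these
faces gives the surface for the class.

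It therefore suffices to list all $2^{O(k)}$ labeled plane rotation systems of this
size, decode them as described, and keep those that give a trace with a realization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
For each of the $2^{O(k)}$ proper outlines with at most $16k$ contacts, look for a
placement with Lemma~\ref{lem:place}. Compare the trace of the outline with every
member of the list from Lemma~\ref{lem:list}, using Fact~\ref{fact:gi}. An isomorphism
of traces carries a realization along. So if both tests succeed,
Lemma~\ref{lem:sound} gives a solution. If they never both succeed, there is no
solution by Lemma~\ref{lem:list}. The total time is $2^{O(k)}N=2^{O(k)}n$.
\end{proof}

\section{A Faster Algorithm for Connected Drawings}\label{sec:sub}

We now assume that $H$ is connected and prove Theorem~\ref{thm:sub}. By
Theorem~\ref{thm:single} we may assume that $k$ is large and that $\log n<k/\log k$.
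Put
\[
r=\bigl\lceil\max\{k^{0.9},\ \log n/\log k\}\bigr\rceil\le k .
\]
It suffices to achieve running time $2^{O(k/\log k+\sqrt{kr}\log k)}$.

\subsection{Sketches}

For connected $H$, an outline and a realization fit into a single picture.

\begin{definition}
A \emph{sketch} is a drawing of $A$ in the plane with the following properties.
\begin{itemize}
\item The terminals lie on the $x$-axis in the order of their marks. All other
vertices and all crossings lie above it. The edges cross the axis finitely often, and
their parts below it are called \emph{lower arcs}.
\item From each end at a terminal, an edge runs uncrossed above the axis until it
reaches a lower arc, called a \emph{corner arc}. An edge between two terminals has two
different corner arcs. All other lower arcs are \emph{open}.
\item On each edge, crossings and open arcs number at most one in total.
\end{itemize}
\end{definition}

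A sketch meets the axis in at most $8k$ points, and these are the contacts of an
outline. Its arcs are the lower arcs. Its blocks are given by the \emph{upper
components}, that is, the connected components of the part of the sketch that lies in
the closed upper half-plane.

\begin{lemma}\label{lem:sketch}
The instance has a solution if and only if the outline of some sketch has a placement.
\end{lemma}

\begin{proof}
Each $\bar f$ is now a disc with a single walk room. Put the ports on the axis in
their order. By Lemma~\ref{lem:order}, the rooms can be represented by disjoint discs
above the axis that touch it exactly in their ports, and the doors by disjoint arcs
below the axis. Given a solution, copy its part in each $\bar f$ into the
corresponding disc. In each terminal room draw a star from the mark to the used ports,
and add the arcs of the used doors. This gives a sketch with a placement.

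Conversely, take a sketch with a placement. The upper component of a terminal is a
crossing-free star and is sent to the room of that terminal. Every other upper
component is sent to a walk room, since its contacts are ends of open arcs or far ends
of corner arcs. The components sent to one walk room form a drawing in a half-plane
whose contacts are in the order of their ports. Copy this drawing into $\bar f$ and
continue the curves along the doors. As in Lemma~\ref{lem:sound}, we get a solution.
\end{proof}

\subsection{Tiles and Assemblies}

Next we describe a sketch and its placement by conditions that can be checked locally.

\paragraph{Initial branching.}
Let $\Lambda$ consist of $0$ and all integers within $3k$ of the depth of a terminal
room. Then $|\Lambda|=O(k^2)$, and $\Lambda$ contains all depths used by a placement
of a sketch. We branch on the number $m\le8k$ of contacts and on a set
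$\Pi\subseteq[m]$ of $O(k/r)$ \emph{anchors} with $1,m\in\Pi$. A \emph{stretch} is the
part of the axis between two consecutive anchors. We also branch on a \emph{bound} in
$\Lambda$ for each stretch. There are $k^{O(k/r)}=2^{O(k/\log k)}$ branches.

\paragraph{The graph $B$.}
Orient the edges of $A$ arbitrarily, and subdivide each edge $e=uv$ into a path
$u,e_1,\dots,e_6,v$. Let $Z$ be the set of vertices of degree more than $r$ in $A$, so
that $|Z|\le2k^{0.1}$. For each $z\in Z$, give every edge at $z$ its own copy of $z$,
called a \emph{loose end of $z$}. Replace $z$ itself by a separate path
$z^0,z^1,\dots,z^{\deg z}$, the \emph{comb} of $z$. If $z$ was a terminal, $z^0$ takes
over this role. Finally add a directed cycle $a_0,a_1,\dots,a_m$, the \emph{axis}. The
resulting graph $B$ has size $O(k)$.

We will obtain a sketch by identifying pairs of vertices of $B$. A \emph{node} is a
set of one or two vertices of $B$. A \emph{label} of an edge of $B$ consists of the
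following data.
\begin{itemize}
\item Each of the two sides of the edge has a \emph{face number} in $[2|E(B)|]$.
\item An edge not on the axis is \emph{upper} or \emph{lower}. For $e=uv$, the edge
$e_1e_2$ is lower exactly if $u$ is a terminal, and $e_5e_6$ is lower exactly if $v$
is a terminal. These lower edges are of kind corner. The edge $e_3e_4$ may be lower,
and is then of kind open. All other edges not on the axis are upper.
\item An upper edge has a \emph{name} in $\Lambda\times[m]$.
\item An axis edge has a \emph{counter} between $0$ and the number $\tau$ of
terminals. For $1\le i<m$, the edge $a_ia_{i+1}$ also has a value $g_i\in\Lambda$ that
is at least the bound of its stretch.
\item The lower edges and the edges $a_ia_{i+1}$ with $1\le i<m$ are the \emph{base
edges}. A base edge may be declared \emph{heavy}. It then records a port for each of
its ends.
\end{itemize}
A label takes $O(\log k)$ bits, and $O(\log N)$ further bits if the edge is heavy.

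\begin{definition}
A \emph{tile} is a set of disjoint nodes, with a rotation of the edges at each node
and a label for each incident edge, such that the following rules hold for its nodes
and their vertices.
\begin{enumerate}
\item[(T1)] A pair that consists of some $a_i$ with $i\ge1$ and of a terminal or an
end of a lower edge is called \emph{contact $i$}. All vertices of these three sorts
lie in contacts. Each loose end of a vertex $z$ is paired with some $z^j$ with
$j\ge1$, and vice versa. Every other pair has the form $\{e_3,f_3\}$.
\item[(T2)] At a contact, upper edges leave to the left of the axis and lower edges to
the right. At a pair $\{e_3,f_3\}$, the edges of $e$ and $f$ alternate.
\item[(T3)] The counter is $\tau$ before $a_0$ and $0$ after it. It changes from $p-1$
to $p$ at the contact of the $p$-th terminal in the order of the marks. It does not
change at other contacts.
\item[(T4)] The two sides that form an angle at a node have the same face number.
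\item[(T5)] All upper edges at a node have the same name, which we call the name of
the node. If contact $i$ has name $(d,j)$, then each edge $a_ha_{h+1}$ with
$\min(i,j)\le h<\max(i,j)$ lies in a stretch with bound at least $d$, or is incident
to the tile and has $g_h\ge d$.
\item[(T6)] All base edges leaving the tile are heavy, and the lower edges inside the
tile do not interleave along the axis. The contacts $i$ of the tile can be given ports
$\varphi(i)$ that agree with the records on the heavy edges and satisfy the conditions
below, where the recorded port is used for an end outside the tile.
\begin{itemize}
\item A terminal gets its mark, and a contact with name $(d,j)$ gets a port of
depth~$d$.
\item The ends of each incident lower edge get the ends of a door of the same kind.
\item For each incident base edge $a_ia_{i+1}$ we have $\varphi(i)<\varphi(i+1)$, and
all ports in $[\varphi(i),\varphi(i+1)]$ have depth at least $g_i$.
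\end{itemize}
\end{enumerate}
An \emph{assembly} is a sequence of tiles whose nodes partition $V(B)$, which agree on
the labels of shared edges, and which satisfy
\begin{equation}\label{eq:euler}
(\text{number of nodes})-|E(B)|+(\text{number of distinct face numbers})=2 .
\end{equation}
\end{definition}

Rule (T6) is a constraint satisfaction problem with domain size $N$ and binary
constraints along an outerplanar graph. Such a graph has treewidth at most two. So all
rules can be checked in polynomial time.

\begin{lemma}\label{lem:assembly}
From an assembly we can construct a solution.
\end{lemma}

\begin{proof}
Let $\Gamma$ arise from $B$ by identifying the vertices of each node. It is connected
by (T1), as each component of $A$ has a terminal. By (T4), the face numbers are
constant along each face of its rotation system. So there are at least as many faces
as face numbers, and by~\eqref{eq:euler} and Euler's formula the rotation system is
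plane.

Draw the axis as the $x$-axis, with $a_0$ at infinity. By (T2), the lower edges lie
below it. The upper edges lie above it, since each of them is joined to a contact by
upper edges. Contract the combs and suppress the subdivision vertices, turning the
pairs $\{e_3,f_3\}$ into crossings. By (T1)--(T3) this is a sketch. Note that no edge
$e$ has both a crossing and an open arc, because $e_3$ lies in only one node.

All base edges between tiles are heavy, so the assignments in (T6) combine to an
increasing map $\varphi$ that satisfies (P1) and (P2). By (T5), two contacts $i<i'$ of
one block have the same name $(d,j)$, so both get depth $d$. Every edge $a_ha_{h+1}$
between them lies between $j$ and one of them, so $g_h\ge d$ by (T5). Hence no port
between $\varphi(i)$ and $\varphi(i')$ has depth less than $d$, and
Lemma~\ref{lem:order}(c) gives (P3). Now apply Lemma~\ref{lem:sketch}.
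\end{proof}

The components of $B$ other than the axis and the combs are called \emph{pieces}. A
piece comes from an edge of $A$ with both ends in $Z$, or from a component of $A-Z$
together with its edges to $Z$. It is \emph{free} if it contains no terminal, where
loose ends do not count as terminals. Two free pieces have the same \emph{type} if the
corresponding oriented subgraphs of $A$ contain the same vertices of $Z$ and have an
isomorphism that fixes each of these vertices. We compute the types with
Fact~\ref{fact:gi} and number the pieces of each type arbitrarily.

\begin{lemma}\label{lem:narrow}
If the instance has a solution, then in some branch there is an assembly with the
following properties.
\begin{enumerate}
\item[(i)] The nodes of each tile have total degree at most $r+2$ and are incident to
at most $24$ heavy edges.
\item[(ii)] Each prefix of the sequence is left by $O(\sqrt{kr})$ edges, of which
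$O(\sqrt{k/r})$ are heavy.
\item[(iii)] The face numbers that occur in a prefix form an initial segment of
$1,2,\dots$. For each type, so do the numbers of the pieces that the prefix meets.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a sketch with a placement $\varphi$. Add the axis, insert the subdivision
vertices, and expand each $z\in Z$ into its comb in the order of the rotation at $z$.
We get a connected plane graph $\Gamma$ whose vertices are nodes that satisfy (T1) and
(T2). It has $O(k)$ edges and maximum degree at most $r+2$. Its contacts and base
edges form an outerplanar graph $\Gamma_0$ of maximum degree at most three. Let the
weight of a contact be its degree in $\Gamma$.

\emph{Anchors and tiles.}
Take a rooted tree decomposition of $\Gamma_0$ with bags of size at most three. As
long as possible, choose a lowest bag such that the contacts that occur in its subtree
and are not yet discarded have total weight more than $r$. Select this bag and discard
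these contacts. This selects $O(k/r)$ bags, and after deleting their contents every
component of $\Gamma_0$ has weight at most $r$. Close the selection under lowest
common ancestors, which at most doubles its size. Each component of the remaining tree
is now adjacent to at most two selected bags.

Let $\Pi$ consist of $1$, $m$ and the contents of the selected bags. Declare the
$O(k/r)$ base edges at anchors heavy. Each component of $\Gamma_0-\Pi$ is adjacent to
at most eight anchors, and is thus incident to at most $24$ heavy edges. Make each of
these components a tile, and let every other node of $\Gamma$ be a tile by itself.
Then~(i) holds.

\emph{Labels.}
Give the faces of $\Gamma$ distinct numbers, and let the counters count the terminals
along the axis. Define the $g_i$ by~\eqref{eq:g} with $d_i=d(\varphi(i))$. Let the
bound of a stretch be the least $g_i$ on it. Record $\varphi$ on the heavy edges. Then
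(T3), (T4) and~\eqref{eq:euler} hold, and (T6) follows from
Lemma~\ref{lem:order}(c).

Consider an upper component of depth $d$ whose first and last contacts are $x$ and
$y$. All $h$ with $x\le h<y$ have $g_h\ge d$. If $[x,y]$ contains an anchor, let $j$
be such an anchor, and otherwise let $j=x$. Give all edges of the component the name
$(d,j)$. For a contact $i$ of the component, the axis between $i$ and $j$ consists of
whole stretches inside $[x,y]$ and, if $i$ is not an anchor, of part of the stretch of
$i$. The whole stretches have bound at least $d$. In the latter case all edges of the
stretch of $i$ are incident to the tile of $i$. So (T5) holds.

\emph{The order of the tiles.}
Contract each tile in $\Gamma$, delete loops, and replace each heavy edge by $r$
parallel edges. The tiles are connected, so the result is planar. It has $O(k)$ edges
and maximum degree $O(r)$, so its squared degrees sum to $O(kr)$. The order given by
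Fact~\ref{fact:cw} satisfies~(ii).

Finally, the rules are invariant under renumbering the faces and under the
automorphisms of $B$ that permute the free pieces of one type. Renumbering both in
order of first appearance gives~(iii).
\end{proof}

\subsection{Dynamic Programming}

We will need to remember how many pieces of each type have been used. The following
count adapts the idea of~\cite{BNZ}. Let $n_\theta$ be the number of pieces of type
$\theta$.

\begin{lemma}\label{lem:types}
If $A$ is 1-planar, then $\prod_\theta(n_\theta+1)\le2^{O(k/\log k)}$.
\end{lemma}

\begin{proof}
View the pieces as subgraphs of $A$, and let $L=\lfloor\alpha\log k\rfloor$ for a
small constant $\alpha>0$. At most $k/L$ pieces have more than $L$ edges, and they
contribute a factor of at most $2^{k/L}$. Call the other pieces small.

By counting planarizations, there are $2^{O(L)}$ connected oriented 1-planar graphs
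with at most $L$ edges and at most two distinguished vertices. So the small pieces
with at most two vertices in $Z$ have at most $2^{O(L)}(|Z|+1)^2\le\sqrt k$ types, if
$\alpha$ is small enough.

In a 1-planar drawing of $A$, a small piece crosses at most $L$ other pieces. If more
than $2(L+1)$ small pieces contained the same three vertices of $Z$, then three of
these pieces would be pairwise noncrossing. This would give a $K_{3,3}$ minor in the
planarization. So at most $2(L+1)|Z|^3\le\sqrt k$ small pieces have three or more
vertices in $Z$. In total the small pieces contribute a factor of at most
$(k+1)^{2\sqrt k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Reject if the bound of Lemma~\ref{lem:types} fails. In each branch, build sequences of
tiles one tile at a time, maintaining (i)--(iii) of Lemma~\ref{lem:narrow}. The
\emph{record} of a sequence consists of the set $X\subseteq V(B)$ that it covers, the
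labels of the edges leaving $X$, its number of nodes, and its number of distinct face
numbers. The record determines which tiles can be appended, what the next record is,
and whether the sequence is an assembly. So we keep one sequence for each record that
we reach. Lemmas~\ref{lem:assembly} and~\ref{lem:narrow} show that the algorithm is
correct.

We count the records that can be reached. By~(ii) there are
$k^{O(\sqrt{kr})}N^{O(\sqrt{k/r})}$ choices for the edges leaving $X$, their ends in
$X$ and their labels. These data determine $X$ on every component of $B$ that contains
such an edge. Each other component is contained in $X$ or disjoint from it, and we
specify which as follows.
\begin{itemize}
\item For the axis and the combs we use $|Z|+1$ bits.
\item A terminal lies in $X$ exactly if it forms a contact with an axis vertex in $X$.
By (T3), the set of these terminals can now be read off the counters of the axis edges
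that leave $X$. This settles all pieces that are not free.
\item By~(iii), the free pieces are settled by the number of pieces of each type that
$X$ meets. Lemma~\ref{lem:types} allows $2^{O(k/\log k)}$ possibilities.
\end{itemize}
The two remaining numbers in a record are $O(k)$. Since $\log N=O(r\log k)$, there are
$2^{O(k/\log k+\sqrt{kr}\log k)}$ records. By~(i), there are $k^{O(r)}N^{O(1)}$
candidates for the next tile, and $r\le\sqrt{kr}$. So the same bound holds for the
running time. Finally, $\sqrt{kr}\log k=O(k/\log k+\sqrt{k\log k\log n})$ by the
choice of $r$.
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

We give one reduction for the term $k/\log k$ and another for the rest of $\Phi$. In
both, $\cH$ is a crossing-free drawing of a connected simple graph, and the only
terminals are two vertices $s,t$ of degree one in $H$. Each face has an integer
\emph{level}, and the levels of adjacent faces differ by at most one. Hence the level
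changes by at most one along an added edge. We say that the edge \emph{climbs} if it
crosses an old edge into a face of the next level. A \emph{diamond of width $w$}
consists of $w$ paths of length two with the same ends.

\subsection{Small Drawings}

\begin{lemma}\label{lem:small}
A formula of size $\nu$ can be turned in polynomial time into an instance with
$O(\nu\log\nu)$ vertices and added edges that has a solution if and only if the
formula is satisfiable.
\end{lemma}

\begin{proof}
We start from a scheduling formulation in the style of~\cite{EKS}. There is a machine
of capacity three for each literal. Each variable is a job of size three that may run
on the machines of its two literals. Each clause is a job of size one that may run on
the machines of its literals. The formula is satisfiable exactly if the jobs can be
assigned within the capacities: the job of a variable occupies its false literal.

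Give the jobs distinct words in $\{2,3\}^{2h}$ that contain each letter $h$ times,
where $h=O(\log\nu)$. For each job, $A$ contains a chain of $2h+1$ diamonds from $s$
to $t$. Their widths are the letters of the word, followed by the size of the job.

Build a network with a source, a sink and a vertex for each machine. For each job and
each machine on which it may run, add a \emph{lane}. This is a path of length $4h$
from the source to the machine, whose edges $2i-1$ and $2i$ have the $i$-th letter of
the job's word as capacity. Join each machine to the sink by a path of two edges of
capacity three. The network is series-parallel and bridgeless. Let $\cH$ be its plane
dual, with each edge of capacity $w$ replaced by a path of $w$ edges. Attach $s$ and
$t$ as leaves inside the faces of the source and the sink. The level of a face is its
distance from the source in the network.

Given a feasible assignment, route each chain through the lane to its machine and on
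to the sink, with the chains of one machine side by side. This is a solution.

Conversely, each $s$--$t$ path of a chain has $4h+2$ edges, and the sink has level
$4h+2$. So in a solution all added edges climb. The vertices of a chain on levels $1$
to $4h-1$ induce a connected graph, and hence lie in a single lane. The capacities
force the word of the chain to be letterwise at most the word of the lane, so the two
words are equal. Thus the lane leads to a machine on which the job may run, and the
last diamonds respect the capacities of the machines.
\end{proof}

\subsection{Large Drawings}

In the second reduction, $\cH$ stores all solutions of a few large constraints. The
added graph carries information between these constraints through the order in which
its parts are drawn. We isolate this in an intermediate problem.

\begin{center}
\fbox{\parbox{0.93\linewidth}{\RA\\
\emph{Instance:} Sets $R_1,\dots,R_r\subseteq[q]$, called \emph{rows}, and a nonempty
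family $\cS_j$ of subsets of $[r]$ for each \emph{column} $j\in[q]$.\\
\emph{Task:} Find sets $S_j\in\cS_j$ and a permutation $\sigma$ of $[r]$ such that
$\sigma(i)\in S_j$ whenever $j\in R_i$.}}
\end{center}

\begin{lemma}\label{lem:ladder}
An instance of \RA\ can be turned in polynomial time into an equivalent instance of
\EXT\ with $O(rq)$ added edges and $O\bigl(r^2+r\sum_j|\cS_j|\bigr)$ vertices.
\end{lemma}

\begin{proof}
\emph{The drawing.}
We describe $\cH$ on the sphere, with one vertex $o$ at infinity. A \emph{fence} is a
vertical line from $o$ to $o$, subdivided into $3r+2$ edges. The \emph{necklace} of
column $j$ is a vertical chain of faces from $o$ to $o$. These faces are called
\emph{halls}. There is one for each $S\in\cS_j$, and the bottom vertex of each hall is
the top vertex of the next. A hall is bounded by a left and a right path, each with
edges $0,1,\dots,r+1$ from top to bottom. Outside the hall of $S$, join the ends of
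its $i$-th right edge by a path of length three if $i\in S$, and of length two
otherwise. The face enclosed by this path is an \emph{ear}.

Put $b=r+5q$. From left to right, draw $b$ fences, then for each $j=1,\dots,q$ the
necklace of $j$ followed by a fence, and then $b$ more fences. Attach leaves $s$ and
$t$ to $o$ inside the leftmost and the rightmost face. The halls of column $j$ have
level $4j-3$, and their ears have level $4j-2$. The faces to the left and to the right
of this necklace have levels $4j-4$ and $4j-1$. The level increases by one across each
fence. So $s$ lies on level $-b$ and $t$ on level $4q+b$.

\emph{The added graph.} It has three kinds of parts.
\begin{itemize}
\item There are two \emph{guards}, the paths $s=x_{-b},x_{-b+1},\dots,x_{4q+b}=t$ and
$s=y_{-b},y_{-b+1},\dots,y_{4q+b}=t$.
\item For each column $j$ there is a \emph{rung}, a path of $r$ edges from $x_{4j-3}$
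to $y_{4j-3}$.
\item For each row $R_i$ there is a \emph{chain} of $q$ gadgets from $x_0$ to
$y_{4q}$. Its $j$-th gadget is a path of three edges followed by a diamond. The
diamond has width three if $j\in R_i$, and width one otherwise.
\end{itemize}
The size bounds are immediate.

\emph{From an arrangement to a drawing.}
Draw one guard at the top, the other at the bottom, and the chains between them in the
order $\sigma$. In column $j$ all of them pass through the hall of $S_j$. The guards
use its left and right edges $0$ and $r+1$, and chain $i$ uses the edges $\sigma(i)$.
The first edge of the $j$-th gadget enters the hall. The second stays in the hall and
crosses one edge of the rung, and the third enters the ear. The first edges of the
diamond leave the ear, and its second edges cross the fence. The ear has enough outer
edges, since $j\in R_i$ implies $\sigma(i)\in S_j$.

\emph{From a drawing to an arrangement.}
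Consider any solution. All edges of the guards must climb. So $x_\ell$ and $y_\ell$
lie on level $\ell$, and no added edge crosses a guard. The guards and the path $sot$
are therefore three internally disjoint curves from $s$ to $t$. Let $\Delta$ be the
face of this figure that is bounded by the two guards. By the choice of $b$, no rung
or chain can reach the leftmost or the rightmost face, so none of them crosses $sot$.
Each of them joins inner points of the two guards, and hence lies in $\Delta$.

On the boundary of $\Delta$, the ends of a chain alternate with the ends of a rung. So
every $x_0$--$y_{4q}$ path in a chain crosses every rung. Rung $j$ has only $r$ edges,
so its crossings are used up by the $r$ chains. It thus crosses no old edge and lies
in a single face of level $4j-3$. This face is the hall of some set $S_j\in\cS_j$.

Every $x_0$--$y_{4q}$ path in a chain has $5q$ edges. At least $q$ of them cross rungs
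and at least $4q$ climb, so both numbers are exact. The edge that crosses rung $j$
lies in the hall of $S_j$. It is preceded by $4j-3$ climbing edges and $j-1$ edges
that cross rungs, so it is the second edge of the $j$-th gadget. The third edge of the
gadget then enters an ear of this hall, and all paths of the diamond leave that ear
through different outer edges. Both guards also leave the hall of $S_j$ to the right,
because the ends of the rung lie in it.

Let $C_j$ be the curve from $o$ to $o$ formed by the right sides of the halls of
column $j$. Each guard crosses it once, and $o$ is not in the closure of $\Delta$. So
the chains cross $C_j$ between the guards. Consequently the guards use the right edges
$0$ and $r+1$ of the hall of $S_j$, and chain $i$ uses edge $\sigma_j(i)$ for some
permutation $\sigma_j$ of $[r]$. The chains do not cross each other, so they meet
$C_j$ and $C_{j+1}$ in the same order from top to bottom. Hence all $\sigma_j$ are one
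permutation $\sigma$. If $j\in R_i$, the ear used by chain $i$ in column $j$ has three
outer edges, which means that $\sigma(i)\in S_j$.
\end{proof}

Each row can carry about $\log\nu$ bits, while the number of possible multisets of
rows stays subexponential. This is the source of the factor $\log k$ under the square
root in $\Phi$.

\begin{lemma}\label{lem:large}
There is a constant $c\ge1$ such that the following holds. Given a formula of size
$\nu$ and an integer $q$ with $\log\nu\le q\le\log^3\nu$, we can compute in time
$2^{o(\nu)}$ a list of instances, one of which has a solution if and only if the
formula is satisfiable. Each instance has at most $c\nu q/\log\nu$ added edges and at
most $2^{c\nu/q}$ vertices.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ladder}, it suffices to construct instances of \RA\ with
$O(\nu/\log\nu)$ rows, $O(q)$ columns and families of size $2^{O(\nu/q)}$.

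\emph{Chunks.}
Split the variables evenly into $q$ groups, and likewise the clauses. The literal
occurrences are the edges of a bipartite multigraph on these $2q$ groups. Add dummy
edges to make it regular of degree $O(\nu/q)$. Decompose it into perfect matchings by
repeatedly choosing one and removing as many parallel copies of it as possible. Each
round exhausts a pair of groups, so there are at most $q^2$ rounds.

Let $L=\lfloor(\log\nu)/2\rfloor$. Cut each matching into $\lceil q/L\rceil$
\emph{chunks} of at most $L$ edges, cutting the copies from one round in the same way.
Since $q\ge L$, the number of chunks is $r=O(\nu/L)$. We identify the chunks with the
elements of $[r]$. The \emph{shape} of a chunk is the set of pairs of groups that it
joins. There are at most $q^3$ shapes. With $h=\lceil3\log q\rceil$, take $2h$
\emph{code columns}, and give the shapes distinct $h$-element sets of them as
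\emph{codes}.

\emph{Columns.}
The family of a code column has a single member, the set of chunks whose shape has a
code containing that column. In addition, every group is a column.
\begin{itemize}
\item A variable group has one set for each assignment to its variables. The set
consists of the chunks that contain no false occurrence of a variable of the group.
\item A clause group has one set for each way of selecting one occurrence from each of
its clauses. The set consists of the chunks that contain none of these selected
occurrences.
\end{itemize}

\emph{Rows.}
A row of a given shape consists of the code of the shape and exactly one group from
each pair in the shape. We create one instance for each multiset of rows that has as
many rows of each shape as there are chunks of that shape. There are at most
$(r+1)^{q^32^L}=2^{o(\nu)}$ such multisets.

Suppose that the formula is satisfiable. Fix a satisfying assignment and select a true
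occurrence in every clause. This chooses a set in each column. For each chunk, form
the row of its shape that takes the variable group of each selected edge and the
clause group of each other edge. A chunk has at most one edge at each group, so it
belongs to the chosen set of every column in its row. Hence the instance with these
rows has an arrangement.

Conversely, suppose that some instance has an arrangement. Its sets come from an
assignment and a selection. No code contains another, so the code columns force every
chunk to receive a row of its own shape. Consider a selected occurrence and its chunk.
The chunk is not in the set chosen for the clause group of the occurrence. Its row
therefore omits this clause group, and contains the variable group of the occurrence.
So the chunk is in the set chosen for that variable group, and the occurrence is true.
Thus all clauses are satisfied.
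\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $C\ge4c$ be a constant such that the instances of Lemma~\ref{lem:small} have at
most $(C/2)\nu\log\nu$ vertices and added edges. Put $\delta=\eta/(3C)$, with $\eta$
from Fact~\ref{fact:eth}. Suppose that the algorithm in the statement exists for some
regular $\lambda$, and write $\Phi(k)=\Phi(k,\lambda(k))$. For large $k$ we have
$k/\log k\le\Phi(k)\le k$ and $\Phi(k+1)\le2\Phi(k)$.

Given a formula of large size $\nu$, find the least $k$ with $\Phi(k)\ge C\nu$. Then
$\Phi(k)\le2C\nu$. It follows that $C\nu\le k=O(\nu\log\nu)$ and $\log k\le2\log\nu$.

If $k/\log k\ge C\nu/2$, apply Lemma~\ref{lem:small}. The instance has at most $k$
added edges and at most $k\le2^{\lambda(k)}$ vertices.

Otherwise $k\lambda(k)\log k\ge C^2\nu^2/4$. Apply Lemma~\ref{lem:large} with
$q=\lfloor k\log\nu/(c\nu)\rfloor$, which satisfies $\log\nu\le q=O(\log^2\nu)$. Each
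instance has at most $k$ added edges, and
\[
\log n\le\frac{c\nu}{q}\le\frac{2c^2\nu^2}{k\log\nu}
\le\frac{C^2\nu^2}{4k\log k}\le\lambda(k).
\]

In both cases we have $2^{o(\nu)}$ instances with $2^{o(\nu)}$ vertices each, and the
assumed algorithm applies to them. So satisfiability is decided in time
$2^{2C\delta\nu+o(\nu)}=O(2^{\eta\nu})$, which contradicts Fact~\ref{fact:eth}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tradeoff}]
For every constant $a$ we have
$a\sqrt{k\log k\log n}\le\varepsilon k/2+a^2\log k\log n/(2\varepsilon)$. So the first
claim follows from Theorem~\ref{thm:sub}.

Now suppose that there is an algorithm with running time $2^{o(k)}n^{a\log k}$. Choose
a rational $\varepsilon$ with $0<\varepsilon<\min\{1,\delta/(2a)\}$, and let
$\lambda(k)=\lceil\varepsilon^2k/\lfloor\log k\rfloor\rceil$. This function is
regular, and $\Phi(k,\lambda(k))\ge\varepsilon k$. For $n\le2^{\lambda(k)}$ the
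algorithm takes time $2^{a\varepsilon^2k+o(k)}=O(2^{\delta\varepsilon k})$, which
contradicts Theorem~\ref{thm:lower}.
\end{proof}

\section{Concluding Remarks}

Under ETH, Theorems~\ref{thm:sub} and~\ref{thm:lower} determine the running time of
\EXT\ up to a constant factor in the exponent. We have not tried to optimize this
factor.

Two neighboring cases remain open. Both of our reductions add vertices, so they say
nothing about the case $V(G)=V(H)$. Can this case be solved in time
$2^{O(\sqrt k)}n^{O(1)}$? For disconnected $H$, the dependence $2^{O(k)}$ in
Theorem~\ref{thm:single} is optimal by Theorem~\ref{thm:lower}, but our proof of
Theorem~\ref{thm:sub} needs all terminals to lie on a single axis. We do not know
whether the finer bound holds there as well.

\end{document}
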